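\documentclass[10pt,letterpaper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[A short proof of Arnold transversality for the Laplacian]{A Short Proof that the Strong Arnold Hypothesis Fails Only in Infinite Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greilhuber and Kepplinger proved that, on a closed connected manifold, the metrics whose Laplacian violates the Strong Arnold Hypothesis form a set of infinite codimension. They deduced a non-crossing rule for every multiplicity. We give short, elementary proofs of both theorems. The idea is to multiply the metric by a conformal factor with a jump in one high derivative, and to compare Taylor series on the two sides of the jump. The factor does not depend on the metric, so the argument applies to any compact set of metrics, even one of infinite dimension.
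\end{abstract}

\maketitle

\section{Introduction}

Among real symmetric matrices, an eigenvalue of multiplicity $m$ occurs in codimension $\frac{m(m+1)}2-1$. This count goes back to von Neumann and Wigner \cite{vNW}, and Arnold \cite{Arnold} conjectured that transversality carries it over to natural families of differential operators. Colin de Verdi\`ere \cite{CdV} named the relevant condition the \emph{Strong Arnold Hypothesis} (SAH) and found metrics at which it fails for the Laplacian. Generic simplicity of the spectrum had been proved by Uhlenbeck \cite{Uhlenbeck}, and within a conformal class by Bleecker--Wilson \cite{BW} and Bando--Urakawa \cite{BU}. Besson \cite{Besson} showed that the SAH fails within a conformal class exactly when the eigenfunctions satisfy a quadratic relation.

Greilhuber and Kepplinger \cite{GK} proved that such relations occur only in infinite codimension. They differentiate a relation with respect to the metric and obtain a pseudodifferential operator, which has infinite rank unless the Green's function is a quotient of smooth functions. They control this exceptional case by heat kernel asymptotics. A stratification and transversality theory in Fr\'echet manifolds complete their proof.

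The proof given here does not linearize the relation. We write down a perturbation, of finite smoothness, which excludes relations of a given type for \emph{every} smooth metric at once, and then smooth it. There is no need for spectral projections, Green's functions, pseudodifferential operators, heat kernels, the implicit function theorem or Sard's theorem. We use interior elliptic regularity, unique continuation and Baire's theorem.

Several ingredients have precedents. From \cite{GK} we take the two-point function $K(x,y)$ of a relation, and the use of unique continuation to see that it vanishes to finite order on the diagonal. Passing from a quadratic relation to its lowest order Taylor terms is central to the work of Wendl \cite{Wendl} and Doan--Walpuski \cite{DW} on ``Petri's condition''. Morozov and Shelukhin \cite{MS} recently applied their method, which rests on a rank estimate for jets and the Sard--Smale theorem, to Laplacians with finite symmetry. That a singular coefficient can be incompatible with an overdetermined condition is familiar from corner scattering \cite{BPS,EH}. In a related direction, F\"urst, Hekkelman and Leimbach \cite{FHL} show by pseudodifferential methods that all products of eigenfunctions of a single generic metric are linearly independent.

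\subsection{Main results}

Throughout, $M$ is a closed, connected smooth manifold of dimension $n\ge2$. We write $\G(M)$ for the space of smooth metrics with the $C^\infty$ topology, and $\G(M,g_0)$ for the conformal class of $g_0$. Let $E_\lambda(g)$ be the space of real $C^2$ solutions of $\Delta_gu+\lambda u=0$, where $\Delta_g=\operatorname{div}_g\nabla_g$. Thus eigenvalues are counted as nonnegative.

An eigenvalue $\lambda$ is \emph{conformally unstable} if, for a basis $u_1,\dots,u_\ell$ of $E_\lambda(g)$, the products $u_iu_j$ with $i\le j$ are linearly dependent. Otherwise it is \emph{conformally stable}. By diagonalizing a symmetric matrix, instability is equivalent to Besson's condition: $\sum_j\epsilon_ju_j^2=0$ for some orthogonal basis and some $\epsilon_j\in\{-1,0,1\}$, not all zero. The eigenvalue $0$ is simple and conformally stable.

\begin{definition}[\cite{GK}]
Let $\mathcal X$ be $\G(M)$ or $\G(M,g_0)$. A set $\mathcal D\subseteq\mathcal X$ has \emph{transversality codimension $k$} if, whenever $N$ is a manifold with $\dim N<k$, the maps whose image misses $\mathcal D$ are residual in $C^\infty(N,\mathcal X)$. It has \emph{infinite} transversality codimension if this holds for all $k$.
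\end{definition}

These are the two main theorems of \cite{GK}.

\begin{theorem}\label{thm:unstable}
In $\G(M)$, and in every conformal class, the metrics with a conformally unstable eigenvalue form a set of infinite transversality codimension.
\end{theorem}

\begin{theorem}\label{thm:crossing}
In $\G(M)$, and in every conformal class, the metrics with an eigenvalue of multiplicity at least $m$ form a set of transversality codimension $\frac{m(m+1)}2-1$.
\end{theorem}

We obtain Theorem \ref{thm:unstable} from a stronger statement, in which the number of parameters plays no role.

\begin{theorem}\label{thm:compact}
Let $\mathcal C\subseteq\G(M)$ be compact. For a residual set of $f\in C^\infty(M)$, none of the metrics $e^{2f}g$, $g\in\mathcal C$, has a conformally unstable eigenvalue.
\end{theorem}

\subsection{Structure of this paper}
Section \ref{sec:jump} contains the Taylor series computation. Theorems \ref{thm:compact} and \ref{thm:unstable} are proved in Section \ref{sec:generic}, and Theorem \ref{thm:crossing} in Section \ref{sec:crossing}. The appendix recalls the proof of a standard regularity lemma.

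\subsection{Preliminaries}

Put $a=\frac{n-2}2$ and $t_+=\max(t,0)$, and let $\G^s(M)$ be the space of $C^s$ metrics. We use two classical facts.

\begin{enumerate}
\item[(U)] If $g$ is smooth, a nonzero $u\in E_\lambda(g)$ does not vanish to infinite order at any point \cite{Aronszajn}.
\item[(C)] Let $s\ge2$ and $g\in\G^s(M)$. Then $E_\lambda(g)\subseteq C^s(M)$. If $g_i\to g$ in $\G^s(M)$, $\lambda_i\to\lambda$, and $u_i\in E_{\lambda_i}(g_i)$ are bounded in $L^2$, then a subsequence of $(u_i)$ converges in $C^s$ to an element of $E_\lambda(g)$.
\end{enumerate}
For (C), the coefficients of the equations are bounded in $C^{s-1}$, so the Schauder estimates \cite[Chapter 6]{GT} bound $u_i$ in $C^{s,1/2}$, and the Arzel\`a--Ascoli theorem applies.

The following remark lets us use a single conformal factor for a whole family.

\begin{lemma}\label{lem:families}
Let $\mathcal D$ be a countable union of closed subsets of $\G(M)$, and let $N$ be a manifold. Suppose that for every smooth $\gamma:N\to\G(M)$, the family $e^{2f}\gamma$ misses $\mathcal D$ for a dense set of $f\in C^\infty(M)$. Then the maps missing $\mathcal D$ are residual in $C^\infty(N,\mathcal X)$, both for $\mathcal X=\G(M)$ and for $\mathcal X=\G(M,g_0)$.
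\end{lemma}

\begin{proof}
Let $\mathcal D'$ be one of the closed sets and $Q\subseteq N$ compact. The condition $\gamma(Q)\cap\mathcal D'=\varnothing$ is open. It is also dense: replace $\gamma(t)$ by $e^{2\rho(t)f}\gamma(t)$, where $\rho\in C_c^\infty(N)$ equals $1$ on $Q$ and $f$ is a small function from the hypothesis. Now intersect over all $\mathcal D'$ and a compact exhaustion of $N$. This argument is valid in the weak and in the Whitney topology.
\end{proof}

\section{A local obstruction to quadratic relations}\label{sec:jump}

For a function $K(x,y)$ of two points, derivatives will always act on the first. We say $K$ \emph{vanishes to order $d$ on the diagonal} if $\partial^\alpha K(y,y)=0$ for all $y$ and all $|\alpha|<d$. The next proposition shows that a jump in a derivative of the potential forces one more derivative of $K$ to vanish, in the direction normal to the jump.

\begin{proposition}\label{prop:jump}
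Let $g$ be a smooth metric near $0\in\R^n$, let $\nu=\nabla_gx_1(0)$, and let $k\ge d\ge1$ be integers. Let
\begin{equation}\label{eq:V}
V(x)=\lambda+b(x)\,(x_1)_+^k,\qquad \lambda\in\R,\quad b\text{ smooth},\quad b(0)\ne0.
\end{equation}
Let $K(x,y)=\sum_j\epsilon_jv_j(x)v_j(y)$ be a finite sum, where $\epsilon_j=\pm1$ and the $v_j$ are $C^2$ solutions of $\Delta_gv+Vv=0$ near $0$. If $K$ vanishes to order $d$ on the diagonal, then $\partial_\nu^dK(0,0)=0$.
\end{proposition}

\begin{proof}
After a linear change of coordinates, which multiplies $x_1$ by a positive constant, $g(0)$ is Euclidean and $\partial_\nu$ is a multiple of $\partial_1$. Let $\Delta_0$ be the Euclidean Laplacian in $x$. Suppose that $c:=\partial_1^dK(0,0)\neq0$.

By elliptic regularity (Lemma \ref{lem:regularity}), each $v_j$ is $C^{k+1}$, and is smooth up to the boundary on either side of $\{x_1=0\}$. Let $v_j^\pm$ be its Taylor series at $0$ from the side $\pm x_1\ge0$. From here on we compute with formal power series. The difference $w_j=v_j^+-v_j^-$ is divisible by $x_1^{k+2}$, because the one-sided derivatives $\partial_1^iv_j$ agree along $\{x_1=0\}$ for $i\le k+1$. Put
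\[
K^-(x,y)=\sum_j\epsilon_jv_j^-(x)v_j^-(y),\qquad H(x,y)=\sum_j\epsilon_jw_j(x)v_j^-(y).
\]
Subtracting the two relations $\sum_j\epsilon_j(v_j^\pm)^2=0$ gives $2H(x,x)=-\sum_j\epsilon_jw_j(x)^2$. Hence
\begin{equation}\label{eq:high}
H(x,x)\text{ has no terms of degree less than }2k+4.
\end{equation}
The differential equations on the two sides give
\begin{equation}\label{eq:pde}
(\Delta_g+\lambda)K^-=0,\qquad (\Delta_g+\lambda+bx_1^k)H=-bx_1^kK^-.
\end{equation}
We will contradict \eqref{eq:high} by computing the lowest order term of $H$.

Write $K^-$ as a series in $x-y$ and $y$. By hypothesis, each of its monomials has degree at least $d$ in $x-y$. Therefore
\[
K^-(x,y)=p(x-y)+\text{terms of total degree greater than }d,
\]
where $p$ is a homogeneous polynomial of degree $d$ with $\partial_1^dp=c$. The first equation in \eqref{eq:pde} gives $\Delta_0p=0$, and the second shows that $H\ne0$.

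Let $H_0(x,y)$ be the lowest nonzero homogeneous part of $H$. It is divisible by $x_1^2$. On polynomials divisible by $x_1^2$ the operator $\Delta_0$ is injective, as one sees from the lowest power of $x_1$ that occurs. So $\Delta_0H_0$ is the lowest order part of $(\Delta_g+\lambda+bx_1^k)H$, and $H_0$ is the unique polynomial divisible by $x_1^2$ with
\[
\Delta_0H_0=-b(0)\,x_1^k\,p(x-y).
\]
This equation can be solved explicitly. For harmonic $q$ we have
\[
\Delta_0\Big(\frac{x_1^{j+2}}{(j+2)!}\,q\Big)=\frac{x_1^j}{j!}\,q+2\,\frac{x_1^{j+1}}{(j+1)!}\,\partial_1q,
\]
so the Laplacian of the following sum telescopes, and we find
\[
H_0(x,y)=-b(0)\,k!\sum_{i=0}^d(-2)^i\frac{x_1^{k+2+i}}{(k+2+i)!}\,(\partial_1^ip)(x-y).
\]
At $y=x$ only the term $i=d$ survives. Since $b(0)c\ne0$, it is a nonzero multiple of $x_1^{k+2+d}$. But $k+2+d<2k+4$, contradicting \eqref{eq:high}.
\end{proof}

\section{A generic conformal factor removes all unstable eigenvalues}\label{sec:generic}

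We sort quadratic relations by their order of vanishing and by a direction in which that order is attained. This gives countably many closed sets of metrics, and Proposition \ref{prop:jump} shows how to avoid each of them.

Fix countably many charts $(x_1,\dots,x_n)$, each centered at some point $o\in M$, such that the covectors $dx_1(o)$ are dense in $T^*M$. Given one of these charts and integers $d,R\ge1$, let $\mathcal B$ be the set of $g\in\G^{d+1}(M)$ for which there exist $\lambda\in[1/R,R]$ and a function
\[
K(x,y)=\sum_{j=1}^R\epsilon_ju_j(x)u_j(y),\qquad \epsilon_j=\pm1,\quad u_j\in E_\lambda(g),\quad \|u_j\|_\infty\le R,
\]
such that
\begin{enumerate}[label=(\roman*)]
\item $K$ vanishes to order $d$ on the diagonal, and
\item $\partial_\nu^dK(o,o)=1$ in the given chart, where $\nu=\nabla_gx_1(o)$.
\end{enumerate}
By (C), each of these countably many sets $\mathcal B$ is closed in $\G^{d+1}(M)$.

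\begin{lemma}\label{lem:cover}
A smooth metric has a conformally unstable eigenvalue if and only if it lies in one of the sets $\mathcal B$.
\end{lemma}

\begin{proof}
An eigenvalue $\lambda$ is conformally unstable exactly when some finite sum $K=\sum_j\epsilon_ju_j(x)u_j(y)$ with $u_j\in E_\lambda(g)$ vanishes on the diagonal but not identically. This proves the ``if'' part.

Conversely, take such a $K$; then $\lambda>0$. Each $K(\cdot,y)$ lies in $E_\lambda(g)$, and at least one is nonzero. Let $d\ge1$ be the minimum over $y\in M$ of the vanishing order of $K(\cdot,y)$ at $y$. It is finite by (U), and (i) holds. Thus $(y,\nu)\mapsto\partial_\nu^dK(y,y)$ is a well-defined continuous function on $TM$, and it is not identically zero. It is therefore nonzero at $(o,\nabla_gx_1(o))$ for one of our charts. Multiply $K$ by a constant to obtain (ii), and take $R$ large, adding terms with $u_j=0$ as needed.
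\end{proof}

\begin{proposition}\label{prop:avoid}
Fix one of the sets $\mathcal B$. Let $\chi$ be a smooth function with compact support in its chart and equal to $1$ near $o$. Let
\[
f=\delta\,\chi\cdot(x_1)_+^r\in C^{r-1}(M),
\]
where $\delta>0$ and $r\ge d+2$ is an integer. Then $e^{2f}g\notin\mathcal B$ for every smooth metric $g$.
\end{proposition}

\begin{proof}
Suppose $e^{2f}g\in\mathcal B$, with $\lambda$, $u_j$ and $K$ as above. Since
\[
\Delta_{e^{2f}g}u=e^{-2f}\big(\Delta_gu+2a\,g(df,du)\big),
\]
the classical Liouville substitution $v_j=e^{af}u_j$ gives
\[
\Delta_gv_j+Vv_j=0,\qquad V=\lambda e^{2f}-a\Delta_gf-a^2|df|_g^2.
\]
Near $o$ this potential has the form \eqref{eq:V}, with
\begin{align*}
k&=r,& b(0)&=2\delta\lambda&&\text{if }n=2,\\
k&=r-2,& b(0)&=-a\delta\, r(r-1)\,|dx_1(o)|_g^2&&\text{if }n\ge3.
\end{align*}
In both cases $k\ge d$ and $b(0)\ne0$. Because $f(o)=0$, the vector $\nu$ is the same for $g$ and $e^{2f}g$, and the function
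\[
\sum_j\epsilon_jv_j(x)v_j(y)=e^{af(x)+af(y)}K(x,y)
\]
still satisfies (i) and (ii). This contradicts Proposition \ref{prop:jump}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:compact} and \ref{thm:unstable}]
Fix one of the sets $\mathcal B$. For $s\ge d+1$ let
\[
\mathcal O_s=\{f\in C^s(M): e^{2f}g\notin\mathcal B\text{ for all }g\in\mathcal C\}.
\]
This set is open in $C^s(M)$, since $\mathcal B$ is closed and $\mathcal C$ is compact. Let $f_0\in C^\infty(M)$. Proposition \ref{prop:avoid}, applied to the smooth metrics $e^{2f_0}g$, shows that
\[
f_0+\delta\chi\cdot(x_1)_+^{s+1}\in\mathcal O_s\qquad\text{for all }\delta>0.
\]
Smooth functions are dense in $C^s(M)$, so $\mathcal O_s$ contains smooth functions arbitrarily $C^s$-close to $f_0$. The set $\mathcal O_s\cap C^\infty(M)$ does not depend on $s$, and hence it is open and dense in $C^\infty(M)$. Intersecting over all $\mathcal B$ and using Lemma \ref{lem:cover} proves Theorem \ref{thm:compact}.

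By Lemma \ref{lem:cover}, the metrics with a conformally unstable eigenvalue form a countable union of closed subsets of $\G(M)$. The image of a smooth map $N\to\G(M)$ is a countable union of compact sets. So Theorem \ref{thm:compact} and Baire's theorem give the hypothesis of Lemma \ref{lem:families} for every $N$, and Theorem \ref{thm:unstable} follows.
\end{proof}

\begin{remark}
The direction of the jump matters. Let $g$ be the flat metric on $(\R/2\pi\mathbb Z)^3$, and let $f$ be any $C^2$ function of $x_1$ alone. By separation of variables, some eigenspace of $e^{2f}g$ contains $\phi(x_1)\cos x_j$ and $\phi(x_1)\sin x_j$ for $j=2,3$, with $\phi\neq0$. The function
\[
K(x,y)=\phi(x_1)\phi(y_1)\big(\cos(x_2-y_2)-\cos(x_3-y_3)\big)
\]
vanishes on the diagonal, so this relation survives jumps in the $x_1$ direction. As Proposition \ref{prop:jump} predicts, $\partial_1^2K$ vanishes on the diagonal too.
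\end{remark}

\section{The non-crossing rule}\label{sec:crossing}

It remains to count dimensions near a conformally stable eigenvalue. We do this with a Lipschitz estimate, which follows from (C) and the first variation computed in \cite{BW,BU,Besson}.

Fix a smooth map $\gamma:N\to\G(M)$. Write $\tau=(t,\lambda)\in N\times(0,\infty)$ and $z=(\tau,f)$, where $f\in C^\infty(M)$. By (C), applied to orthonormal sets of eigenfunctions, the sets
\[
Z_\ell=\{z:\dim E_\lambda(e^{2f}\gamma(t))\ge\ell\}
\]
are closed. Distances between nearby values of $\tau$ are measured in a chart.

\begin{proposition}\label{prop:lipschitz}
Let $z_0=((t_0,\lambda_0),f_0)$, and suppose that $\lambda_0$ is a conformally stable eigenvalue of $g=e^{2f_0}\gamma(t_0)$ of multiplicity exactly $\ell$. Then there are a subspace $F\subseteq C^\infty(M)$ of dimension $\frac{\ell(\ell+1)}2$, a neighborhood $W$ of $z_0$ and a constant $C$ such that
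\[
\|f'-f\|_\infty\le C|\tau'-\tau|\quad\text{whenever }(\tau,f),(\tau',f')\in Z_\ell\cap W\text{ and }f'-f\in F.
\]
\end{proposition}

\begin{proof}
Let $E=E_{\lambda_0}(g)$ and $P=\operatorname{span}\{uu':u,u'\in E\}$. Stability means that $\dim P=\frac{\ell(\ell+1)}2$. Since $\lambda_0>0$ and $a\ge0$, the operator $L=2\lambda_0-a\Delta_g$ is invertible on $C^\infty(M)$. Put $F=L^{-1}P$.

If no $W$ and $C$ exist, there are sequences $z_i,z_i'\to z_0$ in $Z_\ell$ with
\[
f_i'-f_i=\sigma_ih_i,\qquad \sigma_i>0,\quad h_i\in F,\quad\|h_i\|_\infty=1,\quad|\tau_i'-\tau_i|=o(\sigma_i).
\]
Choose $\ell$ orthonormal eigenfunctions at each $z_i$ and at each $z_i'$. After passing to a subsequence, $h_i\to h\in F\setminus\{0\}$, and by (C) the two orthonormal systems converge in $C^2$ to two bases of $E$. Let $u_i\to u$ be a member of the first system and $u_i'\to u'$ a member of the second.

The eigenfunctions at $z$ lie in the kernel of the symmetric bilinear form
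\[
B_z(v,v')=\int_M\big(e^{(n-2)f}\,\gamma(t)(dv,dv')-\lambda e^{nf}vv'\big)\,d\mu_{\gamma(t)}.
\]
Hence $B_{z_i'}(u_i,u_i')=0=B_{z_i}(u_i,u_i')$. Subtract, divide by $\sigma_i$ and let $i\to\infty$. The coefficients of $B_z$ depend smoothly on $\tau$ and on the value of $f$, so we obtain
\[
0=\int_Mh\big((n-2)\,g(du,du')-n\lambda_0uu'\big)\,d\mu_g=-\int_M(Lh)\,uu'\,d\mu_g.
\]
The last step uses $2g(du,du')=\Delta_g(uu')+2\lambda_0uu'$. These products $uu'$ span $P$, so $Lh\in P$ is orthogonal to $P$. Thus $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crossing}]
Let $\dim N<\frac{m(m+1)}2-1$. Then $m\ge2$, so only positive eigenvalues matter. Fix $\ell\ge m$, and let $z_0$, $F$ and $W$ be as in Proposition \ref{prop:lipschitz}. We may take $W=Q\times\mathcal U$ with $Q$ compact and $\mathcal U$ closed. The projection $\mathcal P$ of $Z_\ell\cap W$ to $C^\infty(M)$ is then closed.

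By the proposition, $\mathcal P$ meets each translate of $F$ in a Lipschitz image of a subset of $\R^{\dim N+1}$. Since $\dim N+1<\dim F$, this image has measure zero in the translate. Therefore $\mathcal P$ has empty interior.

The points $z_0$ in question lie in a separable metrizable space, so countably many of the neighborhoods $W$ cover them. Take the union of the corresponding sets $\mathcal P$, over all $\ell\ge m$. For $f$ outside this meager set, no metric $e^{2f}\gamma(t)$ has a conformally stable eigenvalue of multiplicity at least $m$. By Theorem \ref{thm:compact}, for $f$ outside another meager set, none has a conformally unstable eigenvalue. So for a dense set of $f$, all multiplicities along $e^{2f}\gamma$ are less than $m$.

Finally, by (C), the metrics with an eigenvalue of multiplicity at least $m$ in $[1/R,R]$ form a closed set for each $R\in\mathbb N$. Lemma \ref{lem:families} completes the proof.
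\end{proof}

\appendix

\section{Regularity on either side of a hyperplane}

\begin{lemma}\label{lem:regularity}
Let $g$ be smooth and let $V$ be as in \eqref{eq:V}, with $k\geq1$. Near $0$, every $C^2$ solution of $\Delta_gv+Vv=0$ is $C^{k+1}$, and its restrictions to $\{x_1\ge0\}$ and $\{x_1\le0\}$ are smooth.
\end{lemma}

\begin{proof}
Since $V\in C^{k-1,1/2}$ locally, \cite[Theorem 6.17]{GT} gives $v\in C^{k+1}$.

Let $D^\alpha$ denote derivatives in $x_2,\dots,x_n$ only. All $D^\alpha V$ are locally bounded. We claim that $D^\alpha v\in H^2_{\mathrm{loc}}$ for all $\alpha$, which is clear for $\alpha=0$. If it holds in all orders below $|\alpha|$, then $D^\alpha v\in H^1_{\mathrm{loc}}$ and
\[
\Delta_gD^\alpha v=[\Delta_g,D^\alpha]v-D^\alpha(Vv)\in L^2_{\mathrm{loc}},
\]
because the commutator term is a sum of operators of order at most two applied to $D^\beta v$ with $|\beta|<|\alpha|$. Interior regularity \cite[Theorem 8.8]{GT} proves the claim.

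On a small half-ball on either side of $\{x_1=0\}$, the potential $V$ is smooth up to the boundary. There the equation expresses $\partial_1^2v$, with smooth coefficients, through derivatives of $v$ that contain $\partial_1$ at most once. Differentiating it shows, by induction on $i$, that every $\partial_1^iD^\alpha v$ is square integrable on the half-ball. The Sobolev embedding theorem gives smoothness up to the boundary.
\end{proof}

\end{document}
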